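\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem*{rem}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\hoe}{\mathsf{hoe}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
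\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\CoDer}{CoDer}
\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GC}{GC}
\DeclareMathOperator{\HGC}{HGC}

\title[The category of rational little discs operads]{The Category of Rational Little Discs Operads and the Substitution of Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a simplicial category whose objects are the integers $n\geq 2$, whose morphisms are Maurer--Cartan forms on Lie algebras of hairy directed acyclic graphs, and whose composition is the substitution of graphs into vertices. We prove that it is equivalent to the category formed by the rational models of the little discs operads and all their derived morphisms. This extends the computation of the monoid of homotopy automorphisms, due to Fresse and Willwacher, to non-invertible morphisms and to morphisms between operads of different dimensions. As applications, we determine the composition products on the homotopy groups of these mapping spaces, and we prove that the Grothendieck--Teichm\"uller group acts faithfully on the homotopy type of $\Map^h(\D_2,\D_n^{\QQ})$ for every even $n\geq4$, although it acts on the homotopy groups through a character.
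\end{abstract}

\maketitle

\section*{Introduction}

The rational homotopy type of an operad in spaces $\mathsf T$ is encoded by a cooperad in dg commutative algebras $\Omega^*_\sharp(\mathsf T)$ (a dg Hopf cooperad), whose derived realization is the rationalization $\mathsf T^{\QQ}$ \cite{Fr,FrExt}. For the operads of little discs $\D_n$, we consider the spaces
\[
\E(m,n):=\Map^h(\Omega^*_\sharp(\D_n),\Omega^*_\sharp(\D_m))\sim\Map^h(\D_m,\D_n^{\QQ}),\qquad m,n\geq2 .
\]
We form them in the Dwyer--Kan localization of dg Hopf cooperads, so that they are the hom-objects of a simplicial category $\E$.

Two parts of this category are known. For $n\geq m$, Fresse, Turchin and Willwacher \cite{FTW} identified the individual space $\E(m,n)$ with the Maurer--Cartan space of the hairy graph complex $\HGC_{m,n}$. Fresse and Willwacher \cite{FW} then computed the homotopy invertible part of $\E(n,n)$ as a simplicial monoid:
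\begin{equation}\label{eq:FW}
\Aut^h(\D_n^{\QQ})\sim\E(n,n)^\times\sim\QQ^\times\ltimes Z_\bullet(\GC^2_n).
\end{equation}
Here $Z_\bullet(\GC_n^2)$ is the simplicial group of closed forms of total degree zero with values in the Kontsevich graph complex. Their proof rests on an action of $\GC_n^2$ on a cofibrant model of $\Omega^*_\sharp(\D_n)$, and such an action only describes the composition with an automorphism of the target. The goal of this paper is to compute the whole category $\E$, with all its composition operations.

To state the result, we use a dg Lie algebra $\h_{m,n}$ of series of connected directed acyclic graphs with outgoing legs, called hairs (see Section~\ref{sec:category}). Every vertex has an outgoing edge, and a vertex with only one outgoing edge has at least two incoming edges. We write $X_k$ for the part of a series $X$ with $k$ hairs, and $c_k$ for the corolla with $k$ hairs. We set
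\[
\G(m,n):=\MC(\Omega^*(\Delta^\bullet)\hot\h_{m,n}).
\]
For $X\in\G(l,m)$ and $Y\in\G(m,n)$, we define
\[
Y\circ X:=Y_1+\sigma_Y(X)\in\G(l,n).
\]
The operation $\sigma_Y$ replaces each vertex with $k\geq2$ outgoing edges by $Y_k$, replaces each vertex with one outgoing edge by $c_1+Y_1$, and reconnects the incoming edges in all possible ways. This composition is strictly associative, with unit $\sum_{k\geq2}c_k$. One can regard a point of $\G(m,n)$ as a universal formula which turns homotopy $n$-Poisson structures into homotopy $m$-Poisson structures. Our main statement says that these formulas account for all derived morphisms.

\begin{introthm}\label{thm:A}
The simplicial categories $\G$ and $\E$ are connected by a zigzag of simplicial functors which are the identity on objects and weak equivalences on hom-objects. The full subcategory of $\G$ on the integers $n\geq3$ is equivalent, in the same sense, to the full subcategory on the objects $\D_n^{\QQ}$ of the Dwyer--Kan localization of operads in spaces.
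\end{introthm}

In particular, $\G(n,n)$ is a model for the simplicial monoid of all homotopy endomorphisms. The coefficient of $c_2$ defines a multiplicative map $\lambda:\G(n,n)\to\QQ$, which gives the action on the Poisson bracket in homology. The submonoid $\lambda^{-1}(\QQ^\times)$ is a simplicial group, and this is the part of $\G$ computed by \eqref{eq:FW} (see Proposition~\ref{prop:units}).

We give two applications. We take $0\in\G(m,n)$ as base point; it represents a morphism which factors through the commutative operad. We have $\pi_a\E(m,n)\cong H^{1-a}(\h_{m,n})$ for $a\geq1$. This space is graded by the number of hairs $h$ and by the weight $w=g+h-1$, where $g$ is the loop order. If $\eta\in\pi_a\E(m,n)$ has no component with one hair, then its composite with a class $\xi\in\pi_b\E(l,m)$ is trivial on $S^a\vee S^b$ and defines a product $\eta\circ\xi\in\pi_{a+b}\E(l,n)$.

\begin{introthm}\label{thm:B}
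Let $l,m,n\geq2$. If $\eta$ has $h\geq2$ hairs and $\xi$ has weight $w$, then $\eta\circ\xi=0$ unless $h=2$ and $w=1$. The classes of weight one are spanned by $c_2$ (when $l\equiv m \bmod 2$) and by the graph $t$ obtained by joining both hairs of $c_2$ to a new vertex with one hair (when $m$ is even). For $h=2$, we have $\eta\circ c_2=\pm\eta$, while $\pm\eta\circ t$ is obtained by joining both hairs of $\eta$ to a new vertex with one hair.
\end{introthm}

\begin{introthm}\label{thm:C}
Let $m,n\geq2$, and let $\E(m,m)$ act on $\E(m,n)$ by precomposition.
\begin{enumerate}
\item An endomorphism $X$ acts on the part of $\pi_a\E(m,n)$ with $h$ hairs as the multiplication by $\lambda(X)^{h-1}$.
\item If $n-m$ is positive and even, then the action map
\[
\E(m,m)\to\Map^h(\E(m,n),\E(m,n))
\]
is injective on $\pi_0$ and on all homotopy groups, at every base point.
\end{enumerate}
\end{introthm}

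For $m=2$, the group $\pi_0\E(2,2)^\times$ is the Grothendieck--Teichm\"uller group $\mathrm{GT}(\QQ)$ (see \cite[Part III]{Fr} and \cite[\S3.2]{FW}). Thus, for even $n\geq4$, the kernel of $\lambda:\mathrm{GT}(\QQ)\to\QQ^\times$ acts on $\Map^h(\D_2,\D_n^\QQ)$ by pairwise non-homotopic self-equivalences, which all induce the identity on homotopy groups.

The graph complexes which we use are not new. Oriented graph complexes were proposed by Merkulov and studied by Willwacher \cite{Wi}, and oriented graphs serve as Hopf models of the Poisson operads in \cite{KW}. The operads of Section~\ref{sec:model} are versions of the operads of these references. Up to conventions, $\h_{m,n}$ is the Lie algebra of Andersson, Willwacher and \v{Z}ivkovi\'c \cite{AWZ}, who proved that it is quasi-isomorphic to $\HGC_{m,n}$. The view of oriented graphs as universal operations, and its functoriality, come from the work of Merkulov and Willwacher on Lie bialgebras \cite{MWdef,MWrib}; see \cite{MWW} for the comparison with $\GC_n^2$. The closest result on composition is due to Abramyan \cite{Ab}, who constructed a graphical category for modules of configuration space type over a little discs operad. Our contribution is the proof that substitution models the composition of derived morphisms between the operads themselves, together with Theorems~\ref{thm:B} and~\ref{thm:C}. We rely on the foundations set up in \cite{FW}, but the proof of Theorem~\ref{thm:A} uses neither \eqref{eq:FW} nor the main theorem of \cite{FTW}.

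We list the results that we quote in a preliminary section. We define our models of the little discs operads in Section~\ref{sec:model}. In Section~\ref{sec:category}, we define $\G$ and we let an equivalent category act on these models. We prove in Section~\ref{sec:def} that this action computes the derived mapping spaces, and we deduce Theorem~\ref{thm:A} in Section~\ref{sec:proof}. Section~\ref{sec:appl} contains the applications and Section~\ref{sec:unitary} treats unitary operads. An appendix provides the comparison lemma for Maurer--Cartan spaces which we use along the way.

\setcounter{section}{-1}
\section{Notation and conventions}\label{sec:notation}

We work over $\QQ$ with cohomological gradings. Operads have no term in arity zero, except in Section~\ref{sec:unitary}. We write $\e_n$ for the $n$-Poisson operad, whose bracket has degree $1-n$, and $\mathsf T^c$ for the dual cooperad of an operad $\mathsf T$ which is finite dimensional in each arity. We set $\Omega_p=\Omega^*(\Delta^p)$.

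Our graph operads and Lie algebras are products of weight components $V=\prod_wV^{(w)}$, and their tensor products are completed accordingly. For a $\mathbb Z$-graded dg commutative algebra $R$, we set $R\hot V=\prod_wR\otimes V^{(w)}$.

An $L_\infty$-algebra $\g$ with operations $\ell_k$, concentrated in positive weights, has a curvature $\kappa(x)=\sum_k\ell_k(x,\dots,x)/k!$, which satisfies $D\kappa(x)(\kappa(x))=0$. A power series $U$ without constant term is an $L_\infty$-morphism precisely when
\begin{equation}\label{eq:Linf}
\kappa(U(x))=DU(x)(\kappa(x))
\end{equation}
for every graded commutative algebra $R$ and every $x\in(R\hot\g)^1$ \cite[\S4.1]{FW}. We set $\MC_\bullet(\g)=\MC(\Omega_\bullet\hot\g)$. For a dg Lie algebra, $\pi_0\MC_\bullet(\g)$ is the set of gauge classes of Maurer--Cartan elements. For $a\geq1$, there is a natural bijection
\begin{equation}\label{eq:pi}
H^{1-a}(\g,d+[x,-])\cong\pi_a(\MC_\bullet(\g),x),\qquad\eta\mapsto x+\omega_a\eta,
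\end{equation}
where $\omega_a$ is a volume form of integral one on $\Delta^a/\partial\Delta^a$ \cite{Be}.

We call a $\mathbb Z$-graded dg Hopf cooperad $A$ \emph{weighted} if it is a direct sum of weight components, compatible with all its structure, and if $A(r)=S(M(r))$ as a graded algebra. Here $M$ is a symmetric sequence which lies in positive weights and is finite dimensional in each arity and weight. We use the following results.

\begin{itemize}
\item[(R1)] The sets $\Map(A,B)_p$ of $\Omega_p$-linear morphisms $\Omega_p\otimes A\to\Omega_p\otimes B$ enrich dg Hopf cooperads over simplicial sets. On non-negatively graded objects, this enrichment satisfies the pullback-corner axiom. On cofibrant-fibrant objects, it computes the Dwyer--Kan localization, with its composition \cite[\S\S1--3]{FW}.

\item[(R2)] Let $A$ be weighted, and let $\tau_\sharp A$ be its quotient by the dg ideal generated by the elements of negative degree. Then $\tau_\sharp A$ is cofibrant. The map $A\to\tau_\sharp A$ is a quasi-isomorphism if $H^{<0}(A(r))=0$ and $H^0(A(r))=\QQ$ for all $r$ \cite[\S\S A.2--A.3]{FW}.

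\item[(R3)] A non-negatively graded dg Hopf cooperad $C$ with $C(1)=\QQ$ has an injective quasi-isomorphism $C\to W^c(C)$, where $W^c(C)$ is a fibrant dg Hopf cooperad which is cofree as a graded cooperad, with cogenerators in arities $\geq2$ (see \cite[\S5.2]{FTW} and \cite[\S4.3]{FW}).

\item[(R4)] Let $A$ be weighted, and let $B$ be a dg Hopf cooperad which is cofree on $Q$ as a graded cooperad. Restriction to $M$ and projection onto $Q$ identify the morphisms of graded Hopf cooperads $R\otimes A\to R\otimes B$ over $R$ with the elements of degree one of
\[
\Def_R(A,B)=\prod_{w,r}\Hom_{\Sigma_r}(M^{(w)}(r),R\otimes Q(r))[-1].
\]
There is an $L_\infty$-structure on $\Def_\QQ(A,B)$ whose extension to $R$ has the dg morphisms as its Maurer--Cartan elements. The underlying complex is the shifted complex of biderivations of the morphism $A\to\Com^c\to B$ \cite[\S4.2]{FW}. This structure is invariant under rescaling by the weight, so its operations preserve the total weight.

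\item[(R5)] We have $\Omega^*_\sharp(\D_n)\sim\e_n^c$ for $n\geq2$ (see \cite[\S II.14]{Fr} and \cite{FWformal}).
\end{itemize}

\section{The oriented graph model of the little discs operads}\label{sec:model}

In this section, we construct a weighted model of $\e_n^c$. We treat graphs as formulas for polydifferential operators. This fixes all signs and reduces the identities that we need to the rules of differential calculus.

\subsection{Graphs and polydifferential operators}

\begin{const}\label{const:graphs}
A \emph{graph} of arity $r$ is a finite directed graph without directed cycles, possibly with multiple edges. It has $r$ numbered \emph{external} vertices, which have no outgoing edge, and unnumbered \emph{internal} vertices $v$, which have $k(v)\geq1$ outgoing edges. An internal vertex is \emph{thin} if $k(v)=1$ and \emph{thick} otherwise. The \emph{weight} of the graph is $w=\sum_v(k(v)-1)$. The graph is \emph{admissible} if each thin vertex has at least two incoming edges.

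Fix $n\geq2$ and give each internal vertex the degree $1-n(k(v)-1)$. A graph with $\nu$ internal vertices then has degree $\nu-nw$. We order the internal vertices, and we order the outgoing edges at each of them. A permutation of the vertices acts by the Koszul sign, and a permutation of the outgoing edges at a vertex acts by $\mathrm{sgn}^n$. We let $\F_n(r)$ be the product, over all weights, of the resulting spaces of linear combinations of graphs. We let $\OO_n(r)\subset\F_n(r)$ be the part formed by admissible graphs.
\end{const}

We write $\mu_r$ for the graph without edges, $\mu=\mu_2$, and $c_k$ for the corolla, whose single internal vertex has one edge to each of $k$ external vertices.

An admissible graph with $b$ thick and $s$ thin vertices has $w+b+s$ edges, of which at least $2s$ end at thin vertices. Hence $b\leq w$ and $s\leq2w$. It follows that $\OO_n^{(w)}(r)$ is finite dimensional and that $\OO_n^{(0)}(r)=\QQ\mu_r$.

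Let $K$ be a graded commutative algebra and $\mathcal A=K[x_1,\dots,x_N]$, with $|x_i|=0$. An \emph{$n$-multivector} is a sequence of operators
\[
\pi_k=\sum\pi^{i_1\dots i_k}\,\partial_{i_1}\otimes\dots\otimes\partial_{i_k}:\mathcal A^{\otimes k}\to\mathcal A,\qquad k\geq1,
\]
whose coefficients $\pi^{i_1\dots i_k}\in\mathcal A$ have degree $1-n(k-1)$ and transform by $\mathrm{sgn}^n$ under permutations of the indices. We impose no equation on $\pi$. To make all series finite, we assume that $\pi_k$ is divisible by $\hbar^{k-1}$, for a nilpotent element $\hbar\in K^0$. A graph defines the operator
\begin{equation}\label{eq:eval}
\Gamma(\pi)(f_1,\dots,f_r)=\sum_{I}\ \prod_{v}\partial_{I(\mathrm{in}(v))}\pi^{I(\mathrm{out}(v))}\ \prod_{j=1}^r\partial_{I(\mathrm{in}(j))}f_j,
\end{equation}
where $I$ runs over the maps from the set of edges to $\{1,\dots,N\}$.

\begin{lemm}\label{lem:faithful}
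An element of $\F_n(r)$ is determined by the values at $x=0$ of the expressions \eqref{eq:eval}.
\end{lemm}

\begin{proof}
Given a graph $\Gamma$ of weight $w$, take a variable $x_e$ for each edge. Take $K=\QQ[\hbar,a_v]/(\hbar^{w+1})$, with a generator $a_v$ of the degree of $v$ for each internal vertex. Let $\pi$ be the $\mathrm{sgn}^n$-symmetrization of
\[
\sum_v\hbar^{k(v)-1}a_v\prod_{e\in\mathrm{in}(v)}x_e\bigotimes_{e\in\mathrm{out}(v)}\partial_e ,
\]
and let $f_j=\prod_{e\in\mathrm{in}(j)}x_e$. The coefficient of $\hbar^w\prod_va_v$ in $\Gamma'(\pi)(f_1,\dots,f_r)|_{x=0}$ is the signed number of isomorphisms $\Gamma'\to\Gamma$.
\end{proof}

The same argument applies with coefficients in $R$, when $K$ ranges over graded $R$-algebras, and to tensor products of graphs. We use it without further mention.

We define $\Gamma\circ_j\Gamma'$ by reconnecting the edges which end at $j$ to the vertices of $\Gamma'$ in all ways. By the Leibniz rule, this corresponds to the composition of operators, so $\F_n$ is an operad. The \emph{components} of a graph are the connected components which remain when we delete the external vertices. The coproduct $\Delta\Gamma=\sum\pm\Gamma'\otimes\Gamma''$ distributes the components between two graphs. If $\pi'$ and $\pi''$ involve disjoint sets of variables, then
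\begin{equation}\label{eq:coprod}
\Gamma(\pi'+\pi'')=\sum\pm\Gamma'(\pi')\otimes\Gamma''(\pi'').
\end{equation}
Hence $\F_n$ is a graded Hopf operad, and $\OO_n$ is a Hopf suboperad. The primitive elements are the series of \emph{connected} graphs, by which we mean graphs with exactly one component.

\subsection{The differential}

For a graded operad $\mathsf T$, let $\NR_m(\mathsf T)$ be the space of sequences $a=(a_k)_{k\geq1}$ with $a_k\in\mathsf T(k)$ transforming by $\mathrm{sgn}^m$, where we raise the degree of $a_k$ by $m(k-1)$. This is the space of invariants of an $m$-fold operadic suspension of $\mathsf T$. It carries the usual pre-Lie product $a\bullet b$, the signed sum of the shuffles of the elements $a_i\circ_1b_j$, whose commutator is the Nijenhuis--Richardson bracket.

The $n$-multivectors are elements of degree one of $\NR_n(\mathrm{End}_{\mathcal A})$. The bracket of two multiderivations is again a multiderivation, their Schouten bracket, because the terms with two derivatives on one argument cancel. We can therefore define $d_0:\F_n\to\F_n$ by
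\[
\Gamma(\pi-\epsilon\,\pi\bullet\pi)=\Gamma(\pi)+\epsilon\,(d_0\Gamma)(\pi),\qquad|\epsilon|=-1 .
\]
This operator splits an internal vertex into an edge $v'\to v''$ in all ways. It is a derivation of the operad structure, it is a coderivation by \eqref{eq:coprod}, and $d_0^2=0$ by the Jacobi identity. For $c=\sum_{k\geq1}c_k$, we have
\begin{equation}\label{eq:c}
d_0c+c\bullet c=0 .
\end{equation}
In particular $d_0c_1+c_1\circ c_1=0$. Since $c_1$ is primitive, we get a second differential of Hopf operads
\[
d=d_0+[c_1,-],\qquad[c_1,\Gamma]=c_1\circ\Gamma-(-1)^{|\Gamma|}\sum_j\Gamma\circ_jc_1 .
\]

\begin{lemm}\label{lem:d}
The differential $d$ preserves $\OO_n$. On $\OO_n$, it is the signed sum of the admissible graphs obtained by splitting a vertex $v$ into an edge $v'\to v''$. When $v$ is external, $v''=v$ and $v'$ is thin.
\end{lemm}

\begin{proof}
Let $\Gamma$ be admissible, and let $\zeta$ be a vector field of degree one with affine coefficients. Then $\Gamma(\pi+\zeta)=\Gamma(\pi)$. Formula \eqref{eq:eval} is covariant under affine changes of coordinates, which gives
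\[
\Gamma(\pi+\epsilon[\zeta,\pi])=\Gamma(\pi)+\epsilon[\zeta,\Gamma(\pi)].
\]
The vector field $\zeta\circ\zeta$ is affine too. Hence $(d_0\Gamma)(\pi+\zeta)=(d_0\Gamma)(\pi)-[\zeta,\Gamma(\pi)]$, and so $(d\Gamma)(\pi+\zeta)=(d\Gamma)(\pi)$.

Now let $-\zeta$ be the affine part of $\pi_1$. Every non-admissible graph vanishes on $\pi+\zeta$ at $x=0$. Thus $d\Gamma$ has the same values at $x=0$ as its admissible part, and they are equal.
\end{proof}

\subsection{The comparison with the Poisson operad}

Let $\PP_n$ be the dg operad generated by a commutative associative product $\mu$ and by $\mathrm{sgn}^n$-symmetric operations $l_k$, $k\geq2$, of degree $1-n(k-1)$, which are derivations of $\mu$ in each input. Its differential is given by $d\mu=0$ and $dl+l\bullet l=0$, where $l=\sum_kl_k$. This is the operad $\tilde{\e}_n$ of \cite{Wi}. By \eqref{eq:c}, there is a morphism $j:\PP_n\to\OO_n$ with $j(\mu)=\mu$ and $j(l_k)=c_k$. The next statement is known for closely related operads \cite{Wi,KW}. We include a proof for our conventions.

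\begin{prop}\label{prop:model}
The morphism $j$ is injective, its image is a Hopf suboperad, and the maps $\e_n\leftarrow\PP_n\to\OO_n$ are quasi-isomorphisms of Hopf operads.
\end{prop}

\begin{proof}
Fix an arity and a weight. Let $J\subset\OO_n$ be spanned by the graphs in which some vertex has at least two incoming edges. Splitting such a vertex produces another one, so $J$ is a subcomplex. The remaining graphs are the forests of thick vertices whose leaves are the external vertices.

By the Leibniz rule, $\PP_n$ is spanned by products of tree monomials in the $l_k$. Modulo $J$, the map $j$ sends such a product to the forest of the same shape, because an edge attached to a tree has to end at its root. Hence $\PP_n\to\OO_n/J$ is an isomorphism. We also see that $\PP_n$ is the composite of $\Com$ with the shifted $L_\infty$-operad, so that $\PP_n\to\e_n$ is a quasi-isomorphism. The claims about coproducts hold because $\mu$ is group-like and $c_k$ is primitive. It remains to prove that $J$ is acyclic.

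The \emph{skeleton} of a graph is obtained by contracting the outgoing edge of each thin vertex. It has no directed cycle. A graph lies in $J$ if and only if some vertex of its skeleton has at least two incoming edges. The splittings $v'\to v''$ of a vertex $v$ are of three kinds.
\begin{itemize}
\item[(a)] Both $v'$ and $v''$ are thick. The number of thick vertices increases.
\item[(b)] The vertex $v'$ is thick and $v''$ is thin. In the skeleton, a nonempty set of edges $e$ ending at $v$ is redirected to the endpoint of an edge $f$ leaving $v$. Replacing each such $e$ by $e$ followed by $f$ maps the directed paths of the new skeleton injectively to those of the old one, and misses the path $e$. So the number of directed paths decreases.
\item[(c)] The vertex $v'$ is thin. The skeleton does not change.
\end{itemize}
We filter $J$ lexicographically by the number of thick vertices and by minus the number of directed paths in the skeleton. This filtration is finite, and the associated graded complex retains only (c). It is a direct sum over skeleta. Since taking coinvariants under a finite group is exact, we may number the vertices and edges of the skeleton.

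Choose a vertex $y$ with at least two incoming edges in the skeleton. The graphs in which $y$ has exactly one incoming edge form a subcomplex. The component of the differential from the quotient to this subcomplex moves all incoming edges of $y$ to a new thin vertex. This is a bijection on bases, up to sign. Hence each summand is acyclic.
\end{proof}

Let $A_n=\bigoplus_w(\OO_n^{(w)})^*$. This is a weighted dg Hopf cooperad, generated by the duals of the connected graphs. By Proposition~\ref{prop:model}, (R2) and (R5), the truncation $\tau_\sharp A_n$ is a cofibrant model of $\Omega^*_\sharp(\D_n)$.

We write $\mathsf N_n\subset\OO_n$ for the subcomplex of primitive elements and $\n_n=\mathsf N_n(1)$. By the Milnor--Moore theorem, $\OO_n(1)$ is the completed enveloping algebra of the dg Lie algebra $\n_n$, so it contains $\n_n$ as a direct summand. Since $\PP_n(1)=\QQ$, the complex $\n_n$ is acyclic.

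\section{The simplicial category of hairy graphs}\label{sec:category}

We now define $\G$. Substitution does not commute with the differentials of the operads $\OO_n$, so $\G$ does not act on them. In the second subsection, we correct this by passing to an equivalent category.

\subsection{Substitution}

A \emph{hairy graph} is a connected admissible graph in which each external vertex has exactly one incoming edge. We let $\h_{m,n}\subset\NR_m(\OO_n)$ be the space of series of hairy graphs. It is stable under $d$ by Lemma~\ref{lem:d}. It is stable under the bracket, which reduces to the Schouten bracket and attaches a hair of one graph to an internal vertex of the other. For a graph with $\nu$ internal vertices, $h$ hairs and first Betti number $g$, we have
\begin{equation}\label{eq:degree}
w=g+h-1\geq1,\qquad\deg=\nu-nw+m(h-1).
\end{equation}
Thus $\h_{m,n}$ is finite dimensional in each weight. We set $\G(m,n)=\MC_\bullet(\h_{m,n})$.

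\begin{const}\label{const:subst}
Let $X\in(R\hot\h_{m,n})^1$ and put $\bar X=c_1+X$. If $\pi$ is an $n$-multivector over an $R$-algebra, then $\bar X(\pi)$ is an $m$-multivector. We define an $R$-linear map $\sigma_X:R\hot\F_m\to R\hot\F_n$ by
\[
(\sigma_X\Gamma)(\pi)=\Gamma(\bar X(\pi)).
\]
Explicitly, $\sigma_X$ replaces each internal vertex $v$ by $\bar X_{k(v)}$. The hairs become the outgoing edges of $v$, and the incoming edges of $v$ are attached to the new internal vertices in all ways. This creates no directed cycle. It does not lower the weight, by \eqref{eq:degree}, so $\sigma_X$ is defined on series.
\end{const}

The map $\sigma_X$ is a morphism of graded operads. It preserves coproducts, since $\bar X(\pi'+\pi'')=\bar X(\pi')+\bar X(\pi'')$ in the situation of \eqref{eq:coprod}. It preserves admissibility, because the only non-admissible term of $\bar X$ is $c_1$, whose insertion leaves a thin vertex unchanged. It also sends hairy graphs to series of hairy graphs.

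From now on, $d_0$ and $d$ include the differential of $R$.

\begin{lemm}\label{lem:chain}
The element $X$ is a Maurer--Cartan element if and only if $d_0\bar X+\bar X\bullet\bar X=0$. In this case, we have
\[
\sigma_Xd_0=d_0\sigma_X,\qquad\sigma_Xd=(d+[X_1,-])\sigma_X .
\]
\end{lemm}

\begin{proof}
We have $d_0\bar X+\bar X\bullet\bar X=dX+\frac12[X,X]$, because $d_0c_1+c_1\bullet c_1=0$. For a graph $\Gamma$, the chain rule gives
\[
\Gamma(\bar X+\epsilon\,d_0\bar X)=\sigma_X\Gamma+\epsilon\,d_0\sigma_X\Gamma,
\]
while the definition of $d_0$ on $\F_m$ gives
\[
\Gamma(\bar X-\epsilon\,\bar X\bullet\bar X)=\sigma_X\Gamma+\epsilon\,\sigma_Xd_0\Gamma .
\]
The left-hand sides agree, which proves the first identity. The second follows from $\sigma_X(c_1)=c_1+X_1$.
\end{proof}

\begin{prop}\label{prop:category}
The formula $Y\circ X=Y_1+\sigma_Y(X)$ makes $\G$ a simplicial category, with identity morphisms $I=\sum_{k\geq2}c_k$. We have $\sigma_{Y\circ X}=\sigma_Y\sigma_X$.
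\end{prop}

\begin{proof}
We have $\overline{Y\circ X}=\sigma_Y(\bar X)$. Since $\sigma_Y$ commutes with $d_0$ and with $\bullet$, Lemma~\ref{lem:chain} shows that $Y\circ X$ is a Maurer--Cartan element. So is $I$, by \eqref{eq:c}. The remaining claims follow from the relations $\overline{Y\circ X}(\pi)=\bar X(\bar Y(\pi))$ and $\bar I(\pi)=\pi$. Everything is natural in $R=\Omega_p$.
\end{proof}

\subsection{The action on the graph models}

\begin{const}\label{const:tilde}
A $p$-simplex of $\tG(m,n)$ is a pair $(X,\gamma)$, where $X\in\G(m,n)_p$ and $\gamma=e^z$ with $z\in(\Omega_p\hot\n_n)^0$, such that
\[
X_1=\gamma^{-1}d\gamma .
\]
We set
\[
(Y,\delta)\circ(X,\gamma)=(Y\circ X,\ \delta\,\sigma_Y(\gamma)),\qquad\phi_{X,\gamma}=\Ad_\gamma\sigma_X,
\]
where $\Ad_\gamma(\Gamma)=\gamma\circ\Gamma\circ(\gamma^{-1},\dots,\gamma^{-1})$.
\end{const}

The map $X\mapsto X_1$ is a morphism of dg Lie algebras $\h_{m,n}\to\n_n$. Fiorenza and Manetti \cite{FM} endow its cone
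\[
\tilde\h_{m,n}=\h_{m,n}\oplus\n_n[-1],\qquad\ell_1(X,z)=(dX,X_1-dz),
\]
with an $L_\infty$-structure, given by universal Lie formulas, for which the projection onto $\h_{m,n}$ is a strict morphism. Its Maurer--Cartan elements are the pairs $(X,z)$ such that $X$ is Maurer--Cartan and the gauge transformation $e^z$ carries $X_1$ to zero. The last condition reads $X_1=e^{-z}de^z$. Hence $\tG(m,n)=\MC_\bullet(\tilde\h_{m,n})$.

\begin{prop}\label{prop:functor}
Construction~\ref{const:tilde} defines a simplicial category, and the projection $\tG\to\G$ is a weak equivalence on hom-objects. The duals of the maps $\phi_{X,\gamma}$ define contravariant simplicial functors $n\mapsto A_n$ and $n\mapsto\tau_\sharp A_n$ on $\tG$.
\end{prop}

\begin{proof}
Let $s=\sigma_Y(\gamma)=e^{\sigma_Y(z)}$. Lemma~\ref{lem:chain} gives $ds=s\,\sigma_Y(X_1)-Y_1s+sY_1$. Therefore
\[
(\delta s)^{-1}d(\delta s)=s^{-1}Y_1s+s^{-1}ds=Y_1+\sigma_Y(X_1)=(Y\circ X)_1,
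\]
and the composition is well defined. It is associative, with unit $(I,1)$, because $\sigma_{Y\circ X}=\sigma_Y\sigma_X$. The projection $\tilde\h_{m,n}\to\h_{m,n}$ has an acyclic kernel, so $\tG(m,n)\to\G(m,n)$ is a weak equivalence by Lemma~\ref{lem:GM}.

Since $\gamma$ is group-like, $\Ad_\gamma$ is an automorphism of graded Hopf operads. It satisfies $d\Ad_\gamma=\Ad_\gamma(d+[\gamma^{-1}d\gamma,-])$. By Lemma~\ref{lem:chain}, the map $\phi_{X,\gamma}:\Omega_p\hot\OO_m\to\Omega_p\hot\OO_n$ is therefore a morphism of dg Hopf operads. Functoriality follows from $\sigma_Y\Ad_\gamma=\Ad_{s}\sigma_Y$.

These morphisms do not lower the weight, so they dualize to morphisms $\Omega_p\otimes A_n\to\Omega_p\otimes A_m$. The duals descend to the truncations, since $\Omega_p\otimes\tau_\sharp A_m$ is non-negatively graded.
\end{proof}

\section{The computation of mapping spaces through deformation complexes}\label{sec:def}

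Let $B_m=W^c(\PP_m^c)$, and let $p_m:A_m\to\PP_m^c\to B_m$ be the quasi-isomorphism induced by $j$. The purpose of this section is to prove the following statement.

\begin{thm}\label{thm:maps}
For all $m,n\geq2$, the map
\[
\tG(m,n)\to\Map(A_n,B_m)=\Map(\tau_\sharp A_n,B_m),\qquad(X,\gamma)\mapsto p_m\phi_{X,\gamma}^*,
\]
is a weak equivalence.
\end{thm}

We first show that this map comes from an $L_\infty$-morphism. We then prove that the linear part of this morphism is a quasi-isomorphism.

\subsection{The $L_\infty$-morphism}

Let $(X,z)\in(R\hot\tilde\h_{m,n})^1$ be an arbitrary element, and let $\gamma=e^z$. Then $\phi=\Ad_\gamma\sigma_X$ is still a morphism of graded Hopf operads. By (R4), the composite $p_m\phi^*$ corresponds to an element $U(X,z)\in\Def_R(A_n,B_m)^1$. This element depends linearly on the operad morphism $\phi j$, which is determined by
\begin{equation}\label{eq:generators}
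\phi j(\mu)=\Ad_\gamma(\mu),\qquad\phi j(l_k)=\Ad_\gamma(X_k).
\end{equation}
Hence $U$ is a power series with rational coefficients, and its component of weight $w$ is homogeneous of total weight $w$ in $(X,z)$. In particular $U(0)=0$.

\begin{lemm}\label{lem:U}
The series $U$ is an $L_\infty$-morphism $\tilde\h_{m,n}\to\Def_\QQ(A_n,B_m)$.
\end{lemm}

\begin{proof}
The proof of Proposition~\ref{prop:functor} shows, for every dg commutative algebra $R$, that $U$ preserves Maurer--Cartan elements. Let now $R$ be graded and $x\in(R\hot\tilde\h_{m,n})^1$. Adjoin a variable $\epsilon$ of degree $-1$ with $d\epsilon=1$. The relation $D\kappa(x)(\kappa(x))=0$ shows that $x-\epsilon\kappa(x)$ is a Maurer--Cartan element over $R[\epsilon]$. So is its image $U(x)-\epsilon DU(x)(\kappa(x))$. The terms without $\epsilon$ in the Maurer--Cartan equation of this image give \eqref{eq:Linf}.
\end{proof}

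\subsection{A computation of Harrison cohomology}

Let $\hoe_m$ be the Koszul resolution of $\e_m$ \cite[\S13.3]{LV}. The projection $\hoe_m\to\e_m$ factors through a morphism $q:\hoe_m\to\PP_m$. This morphism sends the binary product to $\mu$, the $L_\infty$-generators to the $l_k$, and all other generators to zero \cite[\S2]{Wi}. It is a quasi-isomorphism by Proposition~\ref{prop:model}.

Let $N$ be a dg infinitesimal bimodule over $\Com$. Up to suspension, $\e_m$ is its own Koszul dual. The complex $\Der(\hoe_m,N)[-1]$ of derivations along $\hoe_m\to\Com$ is therefore the part $C_{\geq2}(N)$ of arity $r\geq2$ in the convolution complex
\[
C(N)=\prod_{r\geq1}\bigl(\e_m\{m\}(r)\otimes N(r)\bigr)^{\Sigma_r}.
\]
Here $\{m\}$ twists by $\mathrm{sgn}^m$ and raises the degree by $m(r-1)$. The differential is $d+\partial$, where $d$ comes from $N$, and $\partial$ is the convolution bracket with the tensor product of the Poisson bracket and $\mu$. The operator $\partial$ raises the arity by one.

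We take $N=\mathsf N_n^{(w)}$, with $w\geq1$. The map $X\mapsto\sum_k\mu_k\otimes X_k$ embeds $\h_{m,n}^{(w)}$ in $C(N)$. Its image consists of $\partial$-cocycles, because hairy graphs are multiderivations. The following lemma is a standard computation in the theory of hairy graphs (compare \cite{AT,FWformal}).

\begin{lemm}\label{lem:HKR}
This embedding induces an isomorphism $\h_{m,n}^{(w)}\cong H(C(N),\partial)$.
\end{lemm}

\begin{proof}
Let $T_k(r)$ be spanned by the maps $\{1,\dots,k\}\to\{1,\dots,r\}$, and let $V(k)$ be spanned by the hairy graphs of weight $w$ with $k$ numbered hairs. By detaching the edges from the external vertices, we get a finite decomposition of graded bimodules
\[
N\cong\bigoplus_kV(k)\otimes_{\Sigma_k}T_k .
\]
So it suffices to compute the cohomology of $C(T_k)$.

Let $P=\QQ[y_1,\dots,y_k]$. Then $T_k(r)$ is dual to the part of $P^{\otimes r}$ which is linear in each $y_i$. The right action of $\mu$ is dual to the product of $P$, and its left action is dual to the augmentation $P\to\QQ$. An element of $\e_m$ is a product of Lie words, and $\partial$ acts on one word at a time, by the Poisson relation. Hence $C(T_k)$ is dual to the multilinear part of
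\[
S^{\geq1}(L[m])[-m],\qquad L=\mathrm{Lie}^c(P[1])[-1],
\]
where $L$ is the Harrison chain complex of $P$ with coefficients in $\QQ$.

Since $P$ is a polynomial algebra, the homology of $L$ is spanned by the one-letter words $y_1,\dots,y_k$ \cite[\S\S3.5, 4.2]{Lo}. The multilinear part of the homology is thus one dimensional, spanned by the product of these $k$ words. This class pairs nontrivially with the cocycle formed by $\mu_k$ and the signed sum of the bijections in $T_k(k)$. Tensoring this cocycle with $V(k)$ gives the part of $\h_{m,n}^{(w)}$ with $k$ hairs.
\end{proof}

\subsection{The linear part}

\begin{prop}\label{prop:linear}
The linear part $U_1$ of $U$ is a quasi-isomorphism in each weight.
\end{prop}

\begin{proof}
Fix $w\geq1$, let $N=\mathsf N_n^{(w)}$, and let $M$ be its dual. Thus $M$ is the part of weight $w$ of the indecomposables of $A_n$. A derivation along $A_n(r)\to\QQ\to B_m(r)$ is the same as a linear map on the indecomposables. By (R4), the part of weight $w$ of $\Def_\QQ(A_n,B_m)[1]$ is therefore the complex $\CoDer(M,B_m)$ of cooperad coderivations along $\Com^c\to B_m$. This complex does not involve the product of $B_m$.

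Linearizing \eqref{eq:generators}, we see that $U_1$ factors through $\CoDer(M,\PP_m^c)=\Der(\PP_m,N)$. It sends $(X,z)$ to the derivation $\theta$ such that
\begin{equation}\label{eq:theta}
\theta(\mu)=[z,\mu],\qquad\theta(l_k)=X_k\quad(k\geq2),
\end{equation}
up to the signs due to the shifts.

We next replace $B_m$ by $\hoe_m^c$. This dg cooperad is non-negatively graded and cofree on cogenerators of arity $\geq2$, hence fibrant \cite[\S2.2]{FW}. The map $\PP_m^c\to B_m$ is an injective quasi-isomorphism, hence an acyclic cofibration of dg cooperads. So $q^*$ extends to a quasi-isomorphism of dg cooperads $\rho:B_m\to\hoe_m^c$.

Both cooperads are cofree. Filter them in arity $r$ by the number of vertices of the trees. The trees with at least two vertices only involve arities $<r$, so an induction shows that $\rho$ is a quasi-isomorphism on the complexes of cogenerators. For a cooperad of this kind with cogenerators $Q$, the complex of coderivations has a complete filtration by the arity, with quotients $\Hom_{\Sigma_r}(M(r),Q(r))$. Hence
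\[
\rho_*:\CoDer(M,B_m)\to\CoDer(M,\hoe_m^c)=C_{\geq2}(N)[1]
\]
is a quasi-isomorphism.

It remains to treat $\rho_*U_1$. By \eqref{eq:theta} and the definition of $q$, this is the map
\[
\tilde\h_{m,n}^{(w)}\to C_{\geq2}(N),\qquad(X,z)\mapsto\sum_{k\geq2}\pm\mu_k\otimes X_k\pm\partial z .
\]
We filter both sides by the number of internal vertices. This filtration is finite, and $d$ vanishes on the associated graded. Write $\h_k$ for the part of $\h_{m,n}^{(w)}$ with $k$ hairs.

On the source, the remaining differential is the inclusion $\h_1\subset N(1)$. Its cohomology is
\[
\bigoplus_{k\geq2}\h_k\ \oplus\ (N(1)/\h_1)[-1].
\]
On the target, the remaining differential is $\partial$. By Lemma~\ref{lem:HKR}, its cohomology is $\h_k$ in arity $k\geq3$. In arity two, it is the space of all cocycles, $\h_2\oplus\partial N(1)$. The same lemma shows that the kernel of $\partial$ on $N(1)$ is $\h_1$. So our map induces an isomorphism between these cohomologies, and the proposition follows.
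\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
The map of the theorem is induced by the $L_\infty$-morphism $U:\Omega_\bullet\hot\tilde\h_{m,n}\to\Def_{\Omega_\bullet}(A_n,B_m)$. It is a weak equivalence by Proposition~\ref{prop:linear} and Lemma~\ref{lem:GM}.
\end{proof}

\section{The category of the little discs operads and proof of Theorem~\ref{thm:A}}\label{sec:proof}

\subsection{Recognition of full subcategories}

We use a version with several objects of the recognition principle of \cite[\S3.1]{FW}. A similar argument occurs in \cite{Ab}.

\begin{prop}\label{prop:recognition}
Let $F$ be a contravariant simplicial functor from a simplicial category $\mathcal C$ to cofibrant non-negatively graded dg Hopf cooperads. Let $p_x:Fx\to B_x$ be weak equivalences with fibrant targets, and assume that the maps $\mathcal C(x,y)\to\Map(Fy,B_x)$ are weak equivalences. Then $\mathcal C$ is connected to the simplicial category with hom-objects $\Map^h(Fy,Fx)$ by a zigzag as in Theorem~\ref{thm:A}.
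\end{prop}

\begin{proof}
Factor $p_x$ as an acyclic cofibration $i_x:Fx\to B'_x$ followed by an acyclic fibration. The objects $B'_x$ are cofibrant and fibrant, and the maps $\mathcal C(x,y)\to\Map(Fy,B'_x)$ are weak equivalences by (R1). Let
\[
\mathcal H(x,y)=\mathcal C(x,y)\times_{\Map(Fy,B'_x)}\Map(B'_y,B'_x).
\]
Its simplices are the pairs $(f,\psi)$ with $\psi i_y=i_xF(f)$. Such pairs compose componentwise, so $\mathcal H$ is a simplicial category and both projections are functors.

The map $\Map(B'_y,B'_x)\to\Map(Fy,B'_x)$ is an acyclic fibration by (R1). So is its pullback $\mathcal H(x,y)\to\mathcal C(x,y)$. The second projection is then a weak equivalence by the two-out-of-three property. We conclude by the last assertion of (R1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:maps}, Proposition~\ref{prop:recognition} applies to the functor $n\mapsto\tau_\sharp A_n\sim\Omega^*_\sharp(\D_n)$ on $\tG$. Thus $\tG$ is equivalent to $\E$. It is equivalent to $\G$ by Proposition~\ref{prop:functor}.

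The functor $\Omega^*_\sharp$ and the realization form a Quillen adjunction. For $n\geq3$, the operad $\D_n$ is $\QQ$-good, which means that the derived unit of this adjunction is a weak equivalence at $\Omega^*_\sharp(\D_n)$ \cite[\S3.2]{FW}. The functor which the derived realization induces on Dwyer--Kan localizations is therefore fully faithful on these objects. It sends $\Omega^*_\sharp(\D_n)$ to $\D_n^\QQ$, which gives the second assertion.
\end{proof}

\begin{rem}
The second assertion excludes $n=2$ because $\D_2$ is not $\QQ$-good. We have $\G(2,n)\sim\Map^h(\D_2,\D_n^\QQ)$, but we make no claim about $\Map^h(\D_2^\QQ,\D_n^\QQ)$.
\end{rem}

\subsection{The invertible endomorphisms}

\begin{prop}\label{prop:units}
The part of loop order zero of a simplex $X$ of $\G(n,n)$ is $\sum_{k\geq2}\lambda^{k-1}c_k$, for a constant $\lambda=\lambda(X)\in\QQ$. The function $\lambda$ is multiplicative. The homotopy invertible components of $\G(n,n)$ are those with $\lambda\neq0$, and they form a simplicial group.
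\end{prop}

\begin{proof}
A graph of $\h_{n,n}$ has degree $\nu-ng$, by \eqref{eq:degree}. So the only trees which can occur in $X$ are the corollas, with coefficients $a_k\in\Omega_p^0$. In loop order zero, the Maurer--Cartan equation reads
\[
\sum_k(da_k)c_k+\sum_{i,j\geq2}(a_ia_j-a_{i+j-1})\,c_i\bullet c_j=0 .
\]
Hence the $a_k$ are constant and $a_k=a_2^{k-1}$.

The insertion of a graph of positive loop order raises the weight. Modulo higher weights, $\sigma_X$ therefore multiplies a graph of weight $w$ by $\lambda^w$. So $\lambda$ is multiplicative, and a vertex $(X,\gamma)$ of $\tG(n,n)$ acts on $H(\OO_n)=\e_n$ by multiplying the bracket by $\lambda$. It acts by a quasi-isomorphism if and only if $\lambda\neq0$.

In this case, $\sigma_X$ is bijective on $\Omega_p\hot\F_n$ and on $\Omega_p\hot\h_{n,n}$. The element $Z=\sigma_X^{-1}(I-X_1)$ satisfies $\sigma_X(\bar Z)=c$. By Lemma~\ref{lem:chain}, it is a Maurer--Cartan element, and $X\circ Z=I$. Thus every element of the monoid $\lambda^{-1}(\QQ^\times)$ has a right inverse in this monoid, which is therefore a group.
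\end{proof}

Theorem~\ref{thm:A} identifies this group with $\E(n,n)^\times$, the monoid which occurs in \eqref{eq:FW}.

\section{Composition products and proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:appl}

\subsection{The comparison with undirected graphs}

Kontsevich's operad $\Graphs_n$ consists of series of undirected graphs whose internal vertices are at least trivalent and are connected to external vertices. We allow edges from a vertex to itself. The map $\e_n\to\Graphs_n$ is a quasi-isomorphism (see \cite{Ko,LaVo} and \cite[\S5.1]{FW}). The weight is the number of edges minus the number $\nu'$ of internal vertices, and the degree is $\nu'+w-nw$. The dg Lie algebra $\HGC_{m,n}\subset\NR_m(\Graphs_n)$ consists of the primitive multiderivations, just as $\h_{m,n}$ does. We need the following result of \cite{AWZ}, which we check in our conventions.

\begin{prop}\label{prop:HGC}
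There is a quasi-isomorphism $\h_{m,n}\to\HGC_{m,n}$ which preserves the weight and the number of hairs. It sends graphs with $\nu$ internal vertices to graphs with $\nu-w$ internal vertices.
\end{prop}

\begin{proof}
An undirected graph is a formula in a constant bivector $\beta$, placed on the edges, and in a function $S$, placed on the internal vertices. Let $\pi_1$ be the Hamiltonian vector field of $S$, let $\pi_2=\beta$, and let $\pi_k=0$ for $k\geq3$. Then \eqref{eq:eval} defines a weight preserving morphism of Hopf operads $\OO_n\to\Graphs_n$. Here $\pi\bullet\pi$ is the Hamiltonian vector field of $\pm\frac12\beta(S,S)$, so $d_0+[c_1,-]$ corresponds to the vertex splitting differential.

This morphism restricts to $\PP_n\to\e_n$, so it is a quasi-isomorphism. Both sides are cofree coalgebras with cogenerators of positive weight. By induction on the weight, we get a quasi-isomorphism on primitive elements. The arity filtration then gives a quasi-isomorphism on the complexes $C(-)$.

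The proof of Lemma~\ref{lem:HKR} applies equally to undirected graphs. With the filtration by the number of internal vertices, it shows that $\h_{m,n}$ and $\HGC_{m,n}$ are quasi-isomorphic subcomplexes of these two complexes. This proves the first assertion. The second follows by comparing degrees.
\end{proof}

\subsection{Composition on homotopy groups}

Let $\eta\in\h_{m,n}$ be a cocycle of degree $1-a$, with $a\geq1$. The operation $\sigma_{\omega_a\eta}$ produces a factor $\omega_a$ at each thick vertex, and $\omega_a^2=0$. Every hairy graph has a thick vertex. So $\sigma_{\omega_a\eta}$ only sees the hairy graphs with exactly one thick vertex. In weight $w$, this vertex has $w+1$ outgoing edges and is replaced by $\omega_a\eta_{w+1}$, while the thin vertices are unchanged.

Such a graph, with $s$ thin vertices and $h'$ hairs, has $w+1+s\geq2s+h'$ edges. Its number of internal vertices thus satisfies
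\begin{equation}\label{eq:onethick}
\nu\leq w+2-h'=g+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\eta_1=0$, the composite of $\omega_a\eta$ and $\omega_b\xi$ is $\omega_b\,\sigma_{\omega_a\eta}(\xi)$. This is a multiple of $\omega_a\omega_b$, so it vanishes on $S^a\vee S^b$. The class $\pm\eta\circ\xi$ is represented by inserting $\eta$ in those graphs of $\xi$ which have one thick vertex. In particular it vanishes unless $h=w+1$.

Let $w\geq2$. We may assume that $\xi$ has a fixed number of hairs $h'$, and then $\nu$ is fixed by the degree. If \eqref{eq:onethick} fails, no graph of $\xi$ contributes. If it holds, then $\xi$ corresponds under Proposition~\ref{prop:HGC} to undirected graphs with at most $2-h'$ internal vertices. The only such graphs are the line, which has weight one, and the vertex with one hair and $w$ loops. The latter has an odd symmetry, given by the reversal of a loop if $m$ is odd and by the exchange of two loops if $m$ is even. So $\xi$ is exact, and $\eta\circ\xi=0$ in both cases.

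A hairy graph of weight one has a single thick vertex, which is a source with two outgoing edges. By \eqref{eq:onethick}, it is $c_2$ or $t$. The parity conditions express the absence of an odd symmetry, and the two formulas of the theorem are the insertions just described.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The graphs of a vertex $X\in\G(m,m)_0$ have degree one, so $\nu=mg+1$. Since $m\geq2$, inequality \eqref{eq:onethick} forces $g=0$. By Proposition~\ref{prop:units}, we obtain
\[
(\omega_a\eta)\circ X=\omega_a\eta_1+\sigma_{\omega_a\eta}\Bigl(\sum_{k\geq2}\lambda^{k-1}c_k\Bigr)=\omega_a\sum_{k\geq1}\lambda^{k-1}\eta_k .\qedhere
\]
\end{proof}

\subsection{The faithfulness of the action}

Spheres only detect the number $\lambda(X)$. To detect $X$ itself, we use a family of morphisms parametrized by an Eilenberg--MacLane space.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
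Let $u$ be a variable of degree $n-m$, and let $\g=\QQ[u]\hot\h_{m,n}$. Since $n-m$ is even, the operads $\F_m$ and $\F_n$ have the same bases and the same signs. Hence $\iota(\Gamma)=u^{w(\Gamma)}\Gamma$ defines an embedding of dg Lie algebras $\iota:\h_{m,m}\to\g$. The Maurer--Cartan element
\[
Y=\iota(I)=\sum_{k\geq2}u^{k-1}c_k
\]
satisfies $\sigma_Y=\iota$ and $Y_1=0$. So $Y\circ X=\iota(X)$.

Let $\mathbf K=K(\QQ,n-m)$ and choose a quasi-isomorphism $\QQ[u]\to\Omega^*(\mathbf K)$. Then $Y$ defines a map $\mathbf K\to\G(m,n)$. The action map, followed by the restriction to $\mathbf K$, is the composite
\[
\G(m,m)\xrightarrow{\iota}\MC_\bullet(\g)\to\MC(\Omega^*(\mathbf K\times\Delta^\bullet)\hot\h_{m,n})=\Map(\mathbf K,\G(m,n)).
\]
The equality holds because $\h_{m,n}$ is finite dimensional in each weight. The second arrow is a weak equivalence by Lemma~\ref{lem:GM}. So it suffices to prove that $\iota$ is injective on $\pi_0$ and on homotopy groups.

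The elements $u^i\Gamma$ with $i\neq w(\Gamma)$ span a complement of $\iota(\h_{m,m})$, which is stable under $d+[\iota(X),-]$ for every $X\in\G(m,m)_0$. The injectivity on homotopy groups follows from \eqref{eq:pi}.

For $\pi_0$, we use the automorphism $\chi$ of $\g$ which multiplies $u^i\Gamma$ by $2^{i-w(\Gamma)}$. Its fixed subalgebra is $\iota(\h_{m,m})$. Suppose that $\iota(X)$ and $\iota(X')$ are gauge equivalent. The gauge transformations between them form a $\chi$-stable coset of the stabilizer $\exp(\mathfrak s)$, where $\mathfrak s\subset\g^0$ is the kernel of $d+[\iota(X),-]$.

In each weight $w$, choose a $\chi$-stable complement $\mathfrak c^{(w)}\subset(\g^{(w)})^0$ of the space of leading terms of elements of $\mathfrak s$. Multiplication of $e^y$ on the right by $e^s$, for $s\in\mathfrak s$, changes $y$ by the leading term of $s$ modulo higher weights. By successive approximation, every coset of $\exp(\mathfrak s)$ therefore contains exactly one element $e^y$ with $y\in\prod_w\mathfrak c^{(w)}$. For our coset, uniqueness gives $\chi(y)=y$. Hence $y\in\iota(\h_{m,m})$, and $X$ is gauge equivalent to $X'$.
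\end{proof}

\section{The unitary version of the main result}\label{sec:unitary}

Let $\D_{n+}$ be the little discs operad with its nullary operation.

\begin{thm}
The full subcategory of $\G$ on the integers $n\geq3$ is also equivalent to the full subcategory on the objects $\D_{n+}^\QQ$ of the Dwyer--Kan localization of operads in spaces with nullary operations.
\end{thm}

\begin{proof}
Forgetting the term of arity zero preserves weak equivalences, so it induces a functor of Dwyer--Kan localizations. Horel, Krannich and Kupers proved that the resulting maps
\[
\Map^h(\D_{m+}^\QQ,\D_{n+}^\QQ)\to\Map^h(\D_m^\QQ,\D_n^\QQ)
\]
are weak equivalences \cite[\S\S2.2--2.3]{HKK}. The claim follows from Theorem~\ref{thm:A}.
\end{proof}

\appendix

\section{A comparison lemma for Maurer--Cartan spaces}

We need a form of the Goldman--Millson theorem (compare \cite{DR}) which allows completed tensor products inside each weight, because our deformation complexes are products over all arities.

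Let $\g_\bullet=\prod_{w\geq1}\g_\bullet^{(w)}$ be a simplicial $L_\infty$-algebra whose simplicial operators are strict morphisms and whose structure preserves the total weight. We call it \emph{regular} if the following holds for each $w$:
\begin{itemize}
\item the simplicial vector spaces $(\g_\bullet^{(w)})^i$ are contractible;
\item the simplicial operators of $\g^{(w)}_\bullet$ are quasi-isomorphisms.
\end{itemize}
The simplicial vector spaces $\Omega^q(\Delta^\bullet)$ are contractible, and $\QQ\to\Omega_p$ is a chain homotopy equivalence. Hence the objects $\Omega_\bullet\hot\g$ and $\Def_{\Omega_\bullet}(A,B)$ are regular. So is $\Omega^*(\mathbf K\times\Delta^\bullet)\hot\g$ for any simplicial set $\mathbf K$, since $\Omega^q(\mathbf K\times\Delta^\bullet)=\Map(\mathbf K,\Omega^q(\Delta^\bullet))$.

\begin{lemm}\label{lem:GM}
Let $U:\g_\bullet\to\g'_\bullet$ be a simplicial $L_\infty$-morphism of regular objects which preserves the total weight. If $U_1:\g_0^{(w)}\to\g_0'^{(w)}$ is a quasi-isomorphism for all $w$, then $\MC(\g_\bullet)\to\MC(\g'_\bullet)$ is a weak equivalence of Kan complexes.
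\end{lemm}

\begin{proof}
Fix $w$. Write $C^i$, $Z^i$, $B^i$ and $H^i$ for the cochains, cocycles, coboundaries and cohomology of $\g_\bullet^{(w)}$. The object $H^i$ is constant and $C^i$ is contractible. The exact sequences
\[
0\to Z^i\to C^i\to B^{i+1}\to0,\qquad0\to B^i\to Z^i\to H^i\to0
\]
give natural isomorphisms $\pi_jZ^i\cong H^{i-j}$. Hence $U_1:Z^2\to Z'^2$ is a weak equivalence. Moreover, $\ell_1:C^1\to Z^2$ is a Kan fibration, since it is a homomorphism onto the component $B^2$ of $Z^2$.

Let $T_w$ be the simplicial set of Maurer--Cartan elements modulo weights $>w$, and let $f_w:T_w\to T'_w$ be the induced map. Regard $x\in T_{w-1}$ as an element of $\g_\bullet$ without components of weight $\geq w$. Let $o(x)\in Z^2$ and $b(x)\in C'^1$ be the components of weight $w$ of $\kappa(x)$ and $U(x)$. Then
\[
T_w=\{(x,y)\in T_{w-1}\times C^1\mid\ell_1y=-o(x)\},\qquad f_w(x,y)=(f_{w-1}x,\ U_1y+b(x)).
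\]
In particular $T_w\to T_{w-1}$ is a Kan fibration.

In weight $w$, equation \eqref{eq:Linf} reads $o'(f_{w-1}x)+\ell_1b(x)=U_1o(x)$. The translation by $b(x)$ thus identifies $f_{w-1}^*T'_w$ with the pullback of $C'^1\to Z'^2$ along $-U_1o$. The map $T_w\to f_{w-1}^*T'_w$ becomes the map of homotopy pullbacks
\[
T_{w-1}\times_{Z^2}C^1\to T_{w-1}\times_{Z'^2}C'^1
\]
induced by $U_1$, which is a weak equivalence. If $f_{w-1}$ is a weak equivalence, then so is $f_{w-1}^*T'_w\to T'_w$, by right properness. Starting from $T_0=T_0'=*$, we find that every $f_w$ is a weak equivalence. We conclude by taking the limits of these towers of fibrations.
\end{proof}

\end{document}
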